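# Centrifugal corrections to Gutzwiller's formula at all orders, uniformly in the angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** At fixed magnetic number $M$, the hydrogen atom in a magnetic field has a centrifugal potential that diverges on axes crossed by the periodic orbits. We prove that one rule gives its effect on the trace formula at every order in $\hbar$. The expansion valid for smooth potentials is evaluated along a complex time path avoiding the crossings, and each crossing adds the phase $-\pi(|M|+1/2)$. The error is uniform from $M=0$ up to $|M|$ of order $1/\hbar$. The rule holds in each discrete symmetry class, for orbits through the nucleus, and for the inverse-square walls of any finite reflection group. We deduce the second-order centrifugal correction in closed form and the dependence on $M$ of all higher ones.

---

Gutzwiller's formula [1] relates the levels of a classically chaotic system to its periodic orbits, and the hydrogen atom in a magnetic field [2] is one of its main testing grounds. The formula is the first term of an expansion in $\hbar$. The next term was computed first for billiards [3] and then for smooth potentials [4].

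A real atom adds a difficulty: separating the angular momentum leaves a potential that is formally of order $\hbar^2$ but is infinite at some points of the orbits. Grémaud [5] included discrete symmetries [6] in the first-order correction, and proposed to account for the centrifugal term by the finite part of its divergent time integral. He confirmed this numerically for $M=0,1,2$. He left open both its proof and the higher orders, where centrifugal and ordinary corrections mix.

Discrete symmetries have since been treated in detail for smooth potentials [7,8]. For continuous symmetries, trace formulas are available either in a fixed representation [9] or at a fixed classical angular momentum [10]. To our knowledge, these works neither determine the higher centrifugal coefficients nor connect the two regimes. The recent trace formula for singular potentials [11] concerns much weaker singularities. Two features of our answer are familiar from integrable problems: contour integrals in one-dimensional WKB theory [12], and the collision phase of Calogero particles [13].

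In this letter we obtain all the coefficients, with a remainder uniform across both regimes and without assuming integrability. We use the standard semiclassical calculus away from the singularities, and published results on Dunkl operators that are stated where needed.

Consider first a smooth Hamiltonian $H=-\hbar^2\Delta/2+V(q)$ in $\mathbb R^d$, invariant under an orthogonal map $\sigma$ of finite order, and put $(\hat\sigma\psi)(q)=\psi(\sigma q)$. A symmetry-projected trace of the Green function is a combination of traces of $\hat\sigma(E-H)^{-1}$, with characters as coefficients. To select finitely many orbits we use a window $f\in C_c^\infty(0,\infty)$:

$$
G(E)=\frac1{i\hbar}\operatorname{Tr}\,\hat\sigma\!\int f(t)\,e^{i(E-H)t/\hbar}\,dt. \tag{1}
$$

Let $l$ be an orbit of energy $E$ with $q(t+T_l)=\sigma q(t)$. Denote its primitive period by $T_l^\#$ and its linearized Poincaré map, composed with $\sigma^{-1}$, by $A_l$. Choose $q(0)$ with $\dot q(0)\ne0$. Let $x_\parallel$ be the coordinate along this velocity, with origin at $q(0)$, and let $\Sigma$ be the section $x_\parallel=0$.

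Write $K_t(x,y)=(2\pi i\hbar t)^{-d/2}e^{iR/\hbar}\sum_j\hbar^jb_j$ for the short-time Van Vleck series, determined by the Hamilton–Jacobi and transport equations. For closely spaced times $0,t_1,\dots,t_r,T_l$, set

$$
\mathcal K_t(x,y)=\int K_{t-t_r}(\sigma x,x_r)\cdots K_{t_2-t_1}(x_2,x_1)K_{t_1}(x_1,y)\,dx_1\cdots dx_r, \tag{2}
$$

$$
\mathcal G_l=\frac{T_l^\#}{i\hbar T_l}\int dt\;t\,e^{iEt/\hbar}\int_\Sigma dx\;\frac{\hbar}{2i}\big(\partial_{x_\parallel}-\partial_{y_\parallel}\big)\mathcal K_t(x,y)\Big|_{y=x}. \tag{3}
$$

The integrals stand for their joint stationary phase series at the orbit. The stationary point is nondegenerate when $\det(A_l-1)\neq0$, and the usual evaluation of its Hessian gives

$$
\mathcal G_l=\frac{B_l}{i\hbar}\exp\Big[\frac i\hbar S_l-\frac{i\pi}2\mu_l+\sum_{j\ge1}(i\hbar)^j\mathcal C_{l,j}\Big],\qquad B_l=\frac{T_l^\#}{|\det(A_l-1)|^{1/2}}. \tag{4}
$$

Here $S_l$ is the action and $\mu_l$ the Maslov index. The proof below shows in particular that (3) is the contribution of $l$ to (1), so $\mathcal C_{l,1}$ is the coefficient $\mathcal C^{\rm tr}$ of Refs. [4,5,7]. The use of a flux through a section is related to the constructions of Ref. [14].

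We now add centrifugal terms. In semiparabolic coordinates $u,v>0$, at scaled energy $\epsilon<0$, the regularized Hamiltonian of the atom is [2]

$$
H=-\frac{\hbar^2}2\Delta-\epsilon(u^2+v^2)+\frac18u^2v^2(u^2+v^2)+\frac{\hbar^2}2\Big(M^2-\frac14\Big)U,\qquad U=\frac1{u^2}+\frac1{v^2}, \tag{5}
$$

taken at $E=2$.

More generally, let $W$ be a finite group generated by reflections $s_\alpha$ in mirrors $\alpha\cdot q=0$. The unit normals $\alpha$, one for each mirror, are chosen positive on a chamber $C$. Let $k_\alpha\ge0$ be real numbers, equal on conjugate mirrors. Let $V$ be a real $W$-invariant polynomial with $V\ge c|q|^2-c'$, $c>0$. On $L^2(C)$ consider

$$
H=-\frac{\hbar^2}2\Delta+V_g,\qquad V_g=V+\sum_\alpha\frac{g_\alpha}{2(\alpha\cdot q)^2},\qquad g_\alpha=\hbar^2k_\alpha(k_\alpha-1). \tag{6}
$$

The boundary condition is fixed by the domain $\mathcal D$, consisting of invariant Schwartz functions multiplied by $\delta(q)=\prod_\alpha|\alpha\cdot q|^{k_\alpha}$. On it $H$ is essentially self-adjoint [15]. The map $\sigma$ must preserve $C$, $V$ and the $k_\alpha$. For the atom, the mirrors are the two axes, $k=|M|+1/2$, and $\sigma$ is the identity or the $z$-parity $u\leftrightarrow v$.

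An orbit now means a solution of the *smooth* equation $\ddot q=-\nabla V$ in $\mathbb R^d$, of energy $E$, such that $q(t+T_l)=w\sigma q(t)$ for some $w\in W$. Orbits are counted modulo time shifts and $W$. We replace $\sigma$ by $w\sigma$ in $A_l$ and in (2), take for $T_l^\#$ the primitive period modulo $W$, and choose $q(0)\in C$.

An orbit tangent to a mirror stays in it. Any other orbit crosses that mirror transversally, say $n_{l,\alpha}$ times for $0<t<T_l$. Several mirrors may be crossed at once.

Let $\Gamma$ be the path from $0$ to $T_l$ that avoids each crossing time by a small half circle, on either side. Define $\mathcal G_l(g)$ by (2) and (3), using the potential $V_g$ and times $t_i$ on $\Gamma$, with $g$ as an independent parameter. Since $V_g$ is holomorphic near $q(\Gamma)$, the stationary point persists for small $g$. Thus $\mathcal G_l(g)$ has the form (4), with $S_l(g)$, $B_l(g)$ and all $\mathcal C_{l,j}(g)$ analytic in one neighborhood of $g=0$. At $g=0$ the path can be flattened, which gives back the smooth series and fixes the square roots.

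**Theorem.** *Suppose that $E$ is not a critical value of $V$, and that finitely many orbits have $T_l\in\operatorname{supp}f$. Suppose that none of them lies in a mirror, that each has $\det(A_l-1)\ne0$, and that $f=1$ near each of these $T_l$. Then there is $\kappa_0>0$ such that, for every $N\ge1$,*

$$
G(E)=\sum_l\exp\Big(-i\pi\sum_\alpha k_\alpha n_{l,\alpha}\Big)\,\mathcal G_l(g)+O(\hbar^{N-1}), \tag{7}
$$

*where the series in (4) is stopped at $j=N-1$. The remainder is uniform for $0\le k_\alpha\le\kappa_0/\hbar$.*

The proof has six steps. The first three reduce the trace to a flux through $\Sigma$, and the last three carry the propagator across the mirrors. We write $\kappa=\hbar k$ and call $O(\hbar^\infty)$ terms negligible. Estimates are uniform for $\kappa_\alpha\le\kappa_0$, and $\kappa_0$ is decreased only finitely many times. Inside $C$ we use ordinary pseudodifferential and WKB calculus [16].

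*(i) Observables.* Extend wave functions to $W$-even functions on $\mathbb R^d$, and introduce the Dunkl momenta [17], conjugated by $\delta$:

$$
P_\xi=-i\hbar\,\partial_\xi+i\sum_\alpha\kappa_\alpha\frac{\alpha\cdot\xi}{\alpha\cdot q}\,s_\alpha. \tag{8}
$$

They are commuting self-adjoint operators, and $H$ is the restriction of $P^2/2+V$ to even functions. Moreover,

$$
[P_\xi,\eta\cdot q]=-i\hbar\,\xi\cdot\eta-2i\sum_\alpha\kappa_\alpha(\alpha\cdot\xi)(\alpha\cdot\eta)s_\alpha,\qquad \frac i\hbar[H,q]=P,\qquad\frac i\hbar[H,P]=-\nabla V. \tag{9}
$$

Let $\mathfrak A$ be the algebra of polynomials in $q,P,s_\alpha,\hbar,\kappa$, compressed to even functions. By Theorems 1.3 and 1.6 of Ref. [18], its associated graded algebra is that of the invariant polynomials in $(q,p)$, and it is commutative at $\hbar=0$ for every $\kappa$. Hence $[\mathfrak A,\mathfrak A]\subset\hbar\mathfrak A$.

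Choose real homogeneous generators $\zeta_1,\dots,\zeta_m$ of these invariants, including $p^2$ and generators of the invariants of $q$ alone. The map $\zeta$ separates $W$-orbits. The symmetrized quantizations $Z_j$ of the $\zeta_j$ generate $\mathfrak A$. By (8), they act in $C$ as semiclassical differential operators whose symbols reduce to $\zeta_j$ at $\hbar=\kappa=0$.

Put $\Lambda=H+\text{const}\ge c(1+q^2+P^2)$. Every product $L$ of components of $q$ and $P$ satisfies

$$
\|L\psi\|\le c_L\|\Lambda^{N_L}\psi\|. \tag{10}
$$

Indeed, $\|qL\psi\|^2+\|PL\psi\|^2$ is at most a constant times $|\langle L\psi,L\Lambda\psi+[H,L]\psi\rangle|$. By (9), $[H,L]=\sum_jP_jL_j'+L''$. Here $L'_j$ and $L''$ contain no more momenta than $L$, and have lower degree if $L$ contains none. Move $P_j$ to the other side of the scalar product and absorb $\|PL\psi\|$. Induction on the degree proves (10) for polynomials in $q$, and induction on the number of momenta proves it in general.

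With the usual cutoffs, this argument also places the eigenfunctions in $\mathcal D$. Comparison with the Dunkl oscillator, whose levels are $\hbar\omega(n+d/2+\sum k_\alpha)$ [17], shows that $\Lambda$ has $O((E'/\hbar)^d)$ eigenvalues below $E'$.

For $D\in\mathfrak A$ we have $\operatorname{ad}_H^nD\in\hbar^n\mathfrak A$. Thus $\|\Lambda^{n'}(H-E_b)^nD\psi_b\|=O(\hbar^n)$ for normalized eigenfunctions of bounded energy $E_b$. Taylor's formula at $E_b$ and the eigenvalue count give, for $\theta,\theta_1\in C_c^\infty$,

$$
\theta(H)D\,\theta_1(H)\sim\sum_n\frac1{n!}(\operatorname{ad}_H^nD)\,\theta^{(n)}(H)\,\theta_1(H). \tag{11}
$$

This remains valid after multiplication by any power of $\Lambda$. In particular, elements of $\mathfrak A$ preserve localization in energy.

*(ii) Localization up to the mirrors.* For $z$ in a bounded subset of $\mathbb R^m$, put

$$
X_0=(H-E)/\sqrt\hbar,\qquad X_j=(Z_j-z_j)/\sqrt\hbar .
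$$

Call a bounded family of states *concentrated at $z$* if every product of $X$'s maps it to a bounded family. We need four properties.

**(a)** *Let $\chi_0\in C_c^\infty$ equal 1 near 0. Then $\chi_0(X_0)^2$ is a sum of $O(\hbar^{-m/2})$ operators $\Pi_z$ of rank $O(\hbar^{-d})$, such that $\Pi_z$ and $\Pi_z^*$ map unit vectors to states concentrated at $z$.*

Define $\tilde X_j$ using $\tilde Z_j=\theta(H)Z_j\theta(H)$, with $\theta=1$ near $E$, and put $\tilde X_0=X_0$. Choose $\chi\in C_c^\infty$ with $\sum_{n\in\mathbb Z}\chi(s-n)=1$, and set

$$
\Pi_z=\chi_0(X_0)\chi(\tilde X_1)\cdots\chi(\tilde X_m)\chi_0(X_0),\qquad z\in\sqrt\hbar\,\mathbb Z^m .
$$

Only bounded $z$ occur, since the $\tilde Z_j$ are bounded.

Let $\mathcal S$ be the algebra of operators that are bounded together with all their iterated commutators with the $\tilde X$'s. It contains $[\tilde X_i,\tilde X_j]$ by (11). By Fourier's and Duhamel's formulas it then contains every test function of one $\tilde X_j$.

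Let $\mathcal I_j$ consist of the $D\in\mathcal S$ with $\tilde X_j^nD\in\mathcal S$ for all $n$. Commuting powers of $\tilde X_j$ to the right shows that $\mathcal I_j$ is an ideal, stable under every $\operatorname{ad}\tilde X_i$. The product $\mathcal I_0\mathcal I_1\cdots\mathcal I_m$ is therefore stable under left multiplication by $\tilde X_i$: commute $\tilde X_i$ up to the $i$th factor, which absorbs it. This product contains $\Pi_z$, and the reversed product contains $\Pi_z^*$. Finally, (11) removes the tildes.

**(b)** *The propagator $\mathsf U_t=e^{-itH/\hbar}$ moves the point of concentration along a flow which, for $\kappa=0$, extends the image under $\zeta$ of the classical flow.*

We can write $(i/\hbar)[H,Z_j]\in F_j(Z;\kappa)+\hbar\mathfrak A$ with polynomials $F_j$. Taking Hermitian parts makes them real. At $\kappa=0$ they express the classical time derivatives of the $\zeta_j$. Let $z(t)$ be a bounded solution of $\dot z=F(z;\kappa)$ on a finite interval. The corresponding $X_j$ obey

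$$
\partial_tX_j+\frac i\hbar[H,X_j]\in\sum_i\mathfrak AX_i+\sqrt\hbar\,\mathfrak A .
$$

Also $[X_i,\mathfrak A]\subset\sqrt\hbar\,\mathfrak A$. The Heisenberg derivative of a product of $n$ factors $X$ is therefore a sum of products of at most $n$ factors, each preceded by an element of $\mathfrak A$. By (10) and (11), these elements act boundedly on the vectors concerned, up to negligible errors. Gronwall's lemma proves (b).

The same algebra shows that $\hat\sigma$ moves points of concentration by a polynomial map, which sends $\zeta(\rho)$ to $\zeta(\sigma^{-1}\rho)$ at $\kappa=0$.

**(c)** *Let $\Omega$ be the classical energy shell. For small $\kappa_0$, states concentrated outside a given neighborhood of $\zeta(\Omega)$ are negligible.*

For such $z$, the function $(p^2/2+V-E)^2+|\zeta-z|^2$ has a lower bound $2c_1>0$. We claim that, for small $\hbar,\kappa$ and $\psi$ in the spectral subspace $|H-E|\le1$,

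$$
\|(H-E)\psi\|^2+\sum_j\|(Z_j-z_j)\psi\|^2\ge c_1\|\psi\|^2. \tag{12}
$$

Otherwise, take normalized counterexamples with $\hbar,\kappa\to0$ and $z$ convergent. The functions $\langle\psi,e^{i\xi\cdot q}e^{i\eta\cdot P}\psi\rangle$ have bounded derivatives of every order by (10). The two exponentials commute up to $O(\hbar+|\kappa|)$ by (9). A subsequence thus converges, with all derivatives, to a positive definite function. By Bochner's theorem, expectation values of polynomials tend to moments of a probability measure on phase space. This contradicts the lower bound.

Apply (12) successively to $\psi$, $X_i\psi$, and so on, discarding their negligible parts outside the spectral subspace. Each application gains $\sqrt\hbar$, which proves (c).

**(d)** *A state concentrated near $\zeta(\rho)$, with $\rho\in C\times\mathbb R^d$, is microlocalized near $\rho$. A pseudodifferential operator with compact support in $C\times\mathbb R^d$ preserves concentration. It is negligible on states concentrated away from the image of its support.*

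The $Z_j$ depending only on $q$ localize the position, by Chebyshev's inequality. The operator $P^2$ excludes large momenta. At any other point to be excluded, some $Z_j-z_j$ is elliptic. Lastly, each commutator of an $X$ with a compactly supported pseudodifferential operator gains $\sqrt\hbar$.

*(iii) Reduction to a section.* The time integral in (1) confines $H-E$ to the scale $\hbar$, so we may insert $\chi_0(X_0)^2=\sum\Pi_z$. By (c), only points $z$ close to $\zeta(\Omega)$ matter.

Suppose that an operator $D$ of rank $O(\hbar^{-d})$ produces states concentrated at $z'$, that $D^*$ produces states concentrated at $z$, and that $|z'_j-z_j|\ge c>0$. Let $Q$ be the spectral projector on $|\tilde Z_j-z_j|<c/2$. Both $QD$ and $D(1-Q)$ are negligible, and hence so is $\operatorname{Tr}D$. By (b) and compactness, only small neighborhoods of the orbits and of their periods contribute. We may therefore suppose that $f$ is supported very close to one period.

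On the orbit $l$, taken modulo $W$, $\sigma$ acts as the time shift $T_l$. The images of the initial point are $\nu$ equally spaced points, of which $\nu'=\nu T_l/T_l^\#$ are passed in time $T_l$. Transport the coordinate $x_\parallel$ to each of them.

For small $a$, let $\vartheta$ be a smooth step, equal to 0 below $-a$ and to 1 above $a$. Choose operators $\Theta$ and $\Xi$ as in (d), commuting with $\hat\sigma$ and supported near these $\nu$ points, such that:

- $\Theta$ is multiplication by $\vartheta(x_\parallel)$, microlocally near the arcs $|x_\parallel|\le5a$ of the orbit;
- $\Xi=1$ near the arcs $|x_\parallel|\le3a$, and $\Xi$ is supported very close to the arcs $|x_\parallel|\le4a$.

With the notation $D(s)=\mathsf U_{-s}D\,\mathsf U_s$, set

$$
\Phi=\frac i\hbar[H,\Theta]\,\Xi,\qquad Y_t=\frac1{\nu'}\Big[\int_0^t\Phi(s)\,ds-\Theta(t)\,\Xi+\Xi\,\Theta\Big]. \tag{13}
$$

Let $\psi$ be concentrated close to the orbit, and let $t$ be close to $T_l$. Up to negligible errors, $\Phi(s)\psi=\partial_s\Theta(s)\psi$ while the state is near one of the arcs $|x_\parallel|\le5a$, and $\Phi(s)\psi=0$ otherwise. Each complete passage thus contributes $\psi$ to the integral.

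If $\psi$ starts in $|x_\parallel|\le2a$, the integral is $[(1-\Theta)+(\nu'-1)+\Theta(t)]\psi$, and $\Xi$ acts as 1. If it starts elsewhere, there are $\nu'$ complete passages and the last two terms of (13) cancel. In both cases $Y_t\psi=\psi$.

Now sum $Y_t$ over the orbits with the given period. The trace of $\hat\sigma\mathsf U_t(1-Y_t)\Pi_z$ is negligible for every $z$. Near the orbits this was just shown. Elsewhere $Y_t$ preserves concentration and the point $z$ does not return.

We may then remove $\chi_0(X_0)^2$ under the time integral, because $\operatorname{ad}_H^n\Theta=O(\hbar^n)$. By cyclicity, the last two terms of (13) cancel in the trace and the integrand of the first is independent of $s$. Hence

$$
G(E)=\sum_l\frac1{i\hbar\nu'}\int t\,f(t)\,e^{iEt/\hbar}\operatorname{Tr}(\hat\sigma\mathsf U_t\Phi)\,dt+O(\hbar^\infty). \tag{14}
$$

*(iv) Free flight.* Let $\mathcal E(x,y)$ be the Dunkl kernel, the entire joint eigenfunction of the Dunkl derivatives with eigenvalue $y$ and $\mathcal E(0,y)=1$. Put $|k|=\sum k_\alpha$ and $N_k=(2\pi)^{d/2}/\int_{\mathbb R^d} e^{-q^2/2}\delta^2dq$. The Dunkl heat kernel [17,19], continued to imaginary time, gives the kernel of $\mathsf F_\tau=e^{-i\tau P^2/2\hbar}$ for $\tau>0$ and $x,y\in C$:

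$$
\mathsf F_\tau(x,y)=\frac{e^{i(x^2+y^2)/2\hbar\tau}}{(2\pi i\hbar\tau)^{d/2}}\sum_w\Psi_w(x/\tau),\qquad \Psi_w(x)=\frac{N_k\,\delta(x)\delta(y)}{(i\hbar)^{|k|}}\,\mathcal E(-ix/\hbar,wy). \tag{15}
$$

The eigenvalue equation reads

$$
\hbar\,\partial_\xi\Psi_w=-i(\xi\cdot wy)\Psi_w+\sum_\alpha\kappa_\alpha\frac{\alpha\cdot\xi}{\alpha\cdot x}\Psi_{s_\alpha w}. \tag{16}
$$

Rösler and de Jeu proved two facts at fixed $k$ (Theorem 1 and Corollary 2 of Ref. [19]):

- $e^{ix\cdot wy/\hbar}\Psi_w(x)$ tends to a constant as $x\to\infty$ in any closed subcone of $C$;
- for $\xi\in C$, $N_k\delta(R\xi)\delta(y)e^{-R\xi\cdot y}\mathcal E(R\xi,y)\to1$ as $R\to\infty$.

Let $k(w)$ be the sum of the $k_\alpha$ over the mirrors separating $C$ from $wC$. The constants are the Calogero phases:

$$
e^{ix\cdot wy/\hbar}\,\Psi_w(x)\longrightarrow e^{-i\pi k(w)}. \tag{17}
$$

To check this, consider the segment $\gamma(r)=r\xi-i(1-r)w^{-1}x$, $0\le r\le1$, which avoids the complex mirrors. With principal powers, put

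$$
\varphi_{w'}(r)=N_k\,\delta(y)\prod_\alpha(R\,\alpha\cdot\gamma)^{k_\alpha}\;e^{-R\gamma\cdot y}\,\mathcal E(R\gamma,w'y).
$$

As in (16), the system for $d\varphi/dr$ has diagonal entries $-R\,\gamma'\cdot(y-w'y)$ and bounded off-diagonal entries. The diagonal entry vanishes for $w'=1$. Otherwise its real part is at most $-cR$, since $\xi$ and $y$ lie in $C$.

The initial vector is bounded by the first fact, so $\varphi$ stays bounded. It follows that $\varphi_{w'}=O(e^{-cRr}+1/R)$ for $w'\ne1$, and then that $\varphi_1(1)-\varphi_1(0)=O(1/R)$. The second fact gives $\varphi_1(1)\to1$. At $R=1/\hbar$ we have $\varphi_1(0)=e^{i\pi k(w)}e^{ix\cdot wy/\hbar}\Psi_w(x)$, which proves (17).

For a uniform expansion, restrict (16) to a ray $x+r\xi$, $r\ge0$, choosing $\xi\in C$ so that the numbers $\xi\cdot wy$ are distinct. The matrix of the system is $\operatorname{diag}(-i\xi\cdot wy)$ plus a real off-diagonal matrix of size $O(|\kappa|/(1+r))$. For small $\kappa$ its eigenvalues stay separated. Conjugation by $\operatorname{diag}(\det w)$ turns the matrix into minus its complex conjugate, so these eigenvalues are purely imaginary.

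The system can therefore be diagonalized successively to any order $\hbar^N$, by a transformation analytic in $\kappa$ that tends to 1 as $r\to\infty$. The corrections to the diagonal are $O((1+r)^{-2})$, because the perturbation has zero diagonal and its derivative has this decay. The remainder is $O(\hbar^{N+1}(1+r)^{-2})$. The diagonal evolution and its inverse are bounded, so we can integrate from infinity using (17). On compact subsets of $C\times C$, uniformly in $\kappa$, this gives

$$
\Psi(x)\sim\sum_we^{-i\pi k(w)}\,e^{i\phi_w(x,y;\kappa)/\hbar}\sum_j\hbar^j\,\mathbf b_{w,j}(x,y;\kappa). \tag{18}
$$

All these functions are analytic. The phases are real, with $\phi_w=-x\cdot wy+O(|\kappa|^2)$, and $\mathbf b_{w,0}$ is the $w$th basis vector at $\kappa=0$.

Now fix $k$ and put $\eta=wy$. Apart from its constant phase, write the component $w'w$ of the $w$th term of (18) as $e^{-ix\cdot\eta/\hbar}\sum_n\hbar^n\beta_{n,w'}$. The expansion can be differentiated, since (16) bounds the derivatives of $\Psi$ by powers of $1/\hbar$. The exponentials are independent, so each term solves (16) formally. Also, $\beta_{n,w'}$ is homogeneous of degree $-n$ in $x$, because $\Psi$ depends only on $x/\hbar$. Thus $\beta_{0,w'}=\delta_{w',1}$ and

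$$
i\xi\cdot(\eta-w'\eta)\,\beta_{n+1,w'}=\partial_\xi\beta_{n,w'}-\sum_\alpha k_\alpha\frac{\alpha\cdot\xi}{\alpha\cdot x}\beta_{n,s_\alpha w'},\qquad n\,\beta_{n,1}=-\sum_\alpha k_\alpha\beta_{n,s_\alpha}. \tag{19}
$$

The second relation is the first with $w'=1$ and $\xi=x$.

These relations determine rational functions of $(x,\eta)$, the same for all $w$. Their poles lie on the mirrors, since $\xi$ is arbitrary and $w'\eta\ne\eta$ off the mirrors when $w'\neq1$. By uniqueness, $\beta_n=\sum_{w'}\beta_{n,w'}$ is invariant under the simultaneous action of $W$. The straight flight from $y$ to $x$, in any chambers, therefore has amplitude

$$
(2\pi i\hbar\tau)^{-d/2}\,e^{i(x-y)^2/2\hbar\tau}\sum_n(\hbar\tau)^n\beta_n(x,y), \tag{20}
$$

multiplied by $e^{-i\pi k_\alpha}$ for each mirror crossed. Series of this kind at fixed $k$ are known from the Calogero problem [20].

*(v) Crossing the mirrors.* Let $t_c$ be a crossing time. For small $\tau>0$, the point $q(t_c)+\tau p(t_c)$ lies inside the chamber that the orbit enters. This is also true at a corner. Choose a complex disc around $t_c$ so small that $q(t)+\tau p(t)$ avoids the mirrors throughout it, and take the half circle of $\Gamma$ inside this disc.

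As in Maslov's treatment of caustics, we change representation, here by a free flight. Equation (9) with $V=0$ gives the exact identity

$$
\mathsf U_t=\mathsf F_{-\tau}\;e^{-itH^\tau/\hbar}\;\mathsf F_\tau,\qquad H^\tau=\tfrac12P^2+V(q-\tau P)\in\mathfrak A. \tag{21}
$$

Apply it to states microlocalized near a point of the orbit just before $t_c$.

Only the compact sets covered by (18) are needed for the outer factors. Indeed, such a state is a superposition of coherent states with polynomially bounded weight. For each invariant polynomial $Q(q)$, the operator $\mathsf F_{-\tau}Q\,\mathsf F_\tau=Q(q+\tau P)$ is differential in $C$. Its $n$th moment about the value of its symbol, in a coherent state, is $O(\hbar^{n/2})$. The transformed state is thus negligible away from $q+\tau p$ and its mirror images. The same argument applies to $\mathsf F_{-\tau}=\mathsf F_\tau^*$.

During the middle factor the state stays inside a chamber. There $H^\tau$ is a symmetric differential operator with analytic coefficients, polynomial in $\hbar$ and $\kappa$. The ordinary short-time WKB construction in the mixed position–momentum representation applies, and Duhamel's formula bounds its error.

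Consequently the propagator across $t_c$ is the product of $e^{-i\pi\sum k_\alpha}$, summed over the mirrors crossed, and an oscillatory integral with real phase. Its phase and amplitude coefficients are analytic in $\kappa$, and its error is uniform.

We identify this integral at fixed $k$. Compose the three factors by stationary phase, using (20) without the constant phases, and call the result $\tilde K_t(x,y)$. The phase functions are now those of the smooth problem. The stationary point is nondegenerate for small $t\ne0$, since the final position satisfies $\partial x/\partial p=t+O(t^3)$, where $p$ is the initial momentum.

The intermediate positions stay off the mirrors, and the $\beta_n$ are rational. The coefficients of $\tilde K_t$ are therefore single-valued meromorphic functions for small $t$ with $\operatorname{Re}t>0$, and for $(y,p)$ in a complex ball around the crossing point. They have poles only where $x$ or $y$ lies on a mirror.

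For short real steps before $t_c$, the constant phases of the outer factors cancel. Both $\tilde K$ and the Van Vleck series $K$ then expand the exact propagator, so

$$
\tilde K_t=K_t,\qquad \tilde K_{t'}\circ\tilde K_t=\tilde K_{t+t'} .
$$

By analytic continuation, the first identity holds for each short step along the half circle, whose chords all have positive real part. The second holds as an identity of meromorphic series. The chain of $K$'s around the half circle thus equals $\tilde K$ taken straight across the crossing. This is the expansion of the exact propagator with the factor $e^{-i\pi\sum k_\alpha}$ removed.

*(vi) End of the proof.* Insert these propagators into (14), with ordinary Van Vleck kernels between the crossings. The $\nu$ arcs contribute equally, and $\nu/\nu'=T_l^\#/T_l$.

Near the stationary points $\Phi=(\vartheta'\hat p_\parallel+\hat p_\parallel\vartheta')/2$. The trace is therefore the average, with weight $\vartheta'$, of the flux in (3) through parallel sections. Since $\hat\sigma\mathsf U_t$ commutes with $H$, the current of its kernel on the diagonal is divergence free. The flux series is the same on all these sections, and we may use $\Sigma$.

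Stationary phase, with $\kappa$ as a parameter, now gives the contribution of $l$ uniformly as

$$
e^{-i\pi\sum k_\alpha n_{l,\alpha}}\;\frac1{i\hbar}\exp\Big[\frac i\hbar\sum_{j\ge0}\hbar^jc_j(\kappa)\Big],
$$

with all $c_j$ analytic in one neighborhood of 0 and $c_0$ real. Substituting $g_\alpha=\kappa_\alpha^2-\hbar\kappa_\alpha$ into the term $l$ of (7) gives an expansion of the same form.

By (v), the two expansions agree for every fixed $k$ once we put $\kappa=\hbar k$. This substitution sends distinct monomials $\hbar^j\kappa^{\mathbf n}$ to distinct monomials $\hbar^{j+|\mathbf n|}k^{\mathbf n}$. All Taylor coefficients of the $c_j$ therefore agree, and hence so do the functions. This proves (7). It also shows that the sides chosen for the half circles are immaterial. ∎

We return to the atom (5), with $\lambda=M^2-1/4$ and $g=\hbar^2\lambda$. An orbit with $n$ axis crossings, a passage through the nucleus counting twice, contributes

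$$
G_l(M)=e^{-i\pi n(|M|+1/2)}\,\mathcal G_l(\hbar^2\lambda).
$$

Here $\mathcal G_l(0)$ is the series of the two-dimensional atom. At fixed $M$, with primes denoting derivatives at $g=0$,

$$
\ln\frac{\mathcal G_l(\hbar^2\lambda)}{\mathcal G_l(0)}=i\hbar\lambda S_l'+\hbar^2\lambda(\ln B_l)'+i\hbar^3\Big(\frac{\lambda^2}2S_l''+\lambda\,\mathcal C_{l,1}'\Big)+O(\hbar^4). \tag{22}
$$

By (4), the coefficient of $\hbar^j$ is a polynomial in $M^2$ of degree at most $\lfloor(j+1)/2\rfloor$. The mixing anticipated in Ref. [5] is thus given entirely by derivatives of the smooth coefficients with respect to $g$. The ordinary quantum correction $\mathcal C_{l,1}$ first enters (22) at order $\hbar^3$.

The variation of the action at fixed energy is

$$
S_l'=-\frac12\int_\Gamma U\,dt. \tag{23}
$$

The residue of $dt/u^2$ at a crossing is $-\ddot u/\dot u^3$, which vanishes because $V$ is even in $u$. The contour integral therefore equals the integral of either $(u+i0)^{-2}$ or $(u-i0)^{-2}$, and likewise for $v$. So the first term of (22) is Grémaud's prescription.

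The second term is also purely classical. Let $\mathcal P$ be the Poincaré map in the coordinates $\mathbf z=(x_\perp,p_\perp)$ on $\Sigma$. Let $I(\mathbf z)=\frac12\int_\Gamma U\,dt$, taken along the unperturbed trajectory from $\mathbf z$ to its return, and let $I_l(E)$ be its value on the periodic orbit. With $J\nabla I=(\partial_{p_\perp}I,-\partial_{x_\perp}I)$, canonical perturbation theory gives

$$
\mathcal P_g=\mathcal P\circ(\mathrm{id}+gJ\nabla I)+O(g^2).
$$

At the new fixed point, the argument of $\mathcal P$ is displaced by $g(1-A_l)^{-1}J\nabla I$. Moreover $T_l'=\partial_ES_l'=-dI_l/dE$. Differentiating $B_l$ yields

$$
(\ln B_l)'=-\frac1{T_l}\frac{dI_l}{dE}-\frac12\operatorname{tr}\Big\{(A_l-1)^{-1}\Big(A_lJ\,\nabla^2I+\nabla^2\mathcal P\big[(1-A_l)^{-1}J\nabla I,\ \cdot\ \big]\Big)\Big\}, \tag{24}
$$

where $\nabla^2$ denotes the Hessian.

Equation (22) also gives a relation between the three values of $M$ studied in Ref. [5]. In the following combination, the crossing phases and all terms of degree at most one in $\lambda$ cancel:

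$$
\frac{G_l(0)^3\,G_l(2)}{G_l(1)^4}=1+6i\hbar^3S_l''+O(\hbar^4). \tag{25}
$$

The absence of the orders $\hbar$ and $\hbar^2$ can be tested on quantum spectra without any classical input.

For an orbit through the nucleus, take the one perpendicular to the field, $u=v$. Energy conservation and the equation of motion give $\frac d{dt}(\dot u/u)=-2/u^2-u^4/2$. Hence

$$
S_l'=\frac14\int_0^{T_l}u^4\,dt>0 .
$$

Its first-order correction grows like $\hbar M^2$ and ceases to be small at $|M|\sim\hbar^{-1/2}$. Equation (7) keeps its accuracy through this range and up to a fixed small classical angular momentum $L_z=\hbar|M|$, the regime of Ref. [10]. There the rapidly varying phase is $[S_l(L_z^2)-\pi nL_z]/\hbar$.

In conclusion, inverse-square walls modify the symmetry-projected trace formula through one exact phase per crossing and an analytic continuation of the smooth coefficients. This holds at all orders and uniformly in the coupling. Since $W$ and the real numbers $k_\alpha\ge0$ are arbitrary, the result also covers nonintegrable systems that do not arise from a rotational symmetry, such as Calogero particles in an anharmonic trap, including their multiple collisions.

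The theorem leaves out degenerate orbits and orbits contained in a mirror. For the atom, the latter are the orbit along the field and its repetitions, whose periods the window must avoid. The constant $\kappa_0$ depends on the window and has not been estimated. Treating the field-parallel orbit would require an analogue of (18) valid on the mirrors themselves.

**References**

[1] M. C. Gutzwiller, *Chaos in Classical and Quantum Mechanics* (Springer, New York, 1990).

[2] H. Friedrich and D. Wintgen, Phys. Rep. **183**, 37 (1989).

[3] P. Gaspard and D. Alonso, Phys. Rev. A **47**, R3468 (1993); P. Gaspard, D. Alonso, and I. Burghardt, Adv. Chem. Phys. **90**, 105 (1995); G. Vattay and P. E. Rosenqvist, Phys. Rev. Lett. **76**, 335 (1996).

[4] B. Grémaud, Phys. Rev. E **65**, 056207 (2002).

[5] B. Grémaud, *Semi-classical analysis of real atomic spectra beyond Gutzwiller's approximation*, arXiv:nlin/0406055.

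[6] J. M. Robbins, Phys. Rev. A **40**, 2128 (1989).

[7] H. Cartarius, J. Main, and G. Wunner, arXiv:nlin/0510051.

[8] R. Cassanas, arXiv:math-ph/0506063.

[9] R. Cassanas, arXiv:math-ph/0509014; T. Weich, arXiv:1311.2436.

[10] V. Guillemin and A. Uribe, J. Differential Geom. **32**, 315 (1990); S. C. Creagh and R. G. Littlejohn, Phys. Rev. A **44**, 836 (1991); J. Phys. A **25**, 1643 (1992).

[11] J. Wunsch, M. Yang, and Y. J. Zou, arXiv:2509.05220.

[12] J. L. Dunham, Phys. Rev. **41**, 713 (1932); J. B. Krieger and C. Rosenzweig, Phys. Rev. **164**, 171 (1967).

[13] A. P. Polychronakos, arXiv:hep-th/0607033.

[14] E. B. Bogomolny, Nonlinearity **5**, 805 (1992); J. Sjöstrand and M. Zworski, J. Math. Pures Appl. **81**, 1 (2002).

[15] A. Hammi and B. Amri, arXiv:1802.01547.

[16] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, Providence, 2012).

[17] C. F. Dunkl, Trans. Amer. Math. Soc. **311**, 167 (1989); M. F. E. de Jeu, Invent. Math. **113**, 147 (1993); M. Rösler, Commun. Math. Phys. **192**, 519 (1998).

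[18] P. Etingof and V. Ginzburg, Invent. Math. **147**, 243 (2002), arXiv:math/0011114.

[19] M. Rösler and M. de Jeu, J. Approx. Theory **119**, 110 (2002), arXiv:math/0202083.

[20] O. A. Chalykh and A. P. Veselov, Commun. Math. Phys. **126**, 597 (1990). See also *Resurgence of Itzykson–Zuber integrals beyond the unitary group: Stokes constants from Dunkl kernels*, arXiv:2612.20536.
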